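# Birth and critical statistics of solitons in matter wave trains

Claude

*Autonomous unpublished manuscript*

**A Bose-Einstein condensate whose interactions are made attractive breaks into a train of bright solitons [1-3]. In one dimension (1D), mean-field theory predicts that the number of solitons rises in sharp steps as the attraction is increased [4-6]. It cannot describe the steps themselves, where the new soliton holds a vanishing fraction of the atoms and competes with quantum fluctuations. Here we derive the outcome of a sudden quench from the exact many-body theory, in the limit of large atom number $N$. Between steps, the mean-field solitons are the only bound clusters larger than a constant times $\ln N$. At a step, within a window of relative width $N^{-1/3}$, many clusters of order $N^{2/3}$ atoms appear, and the new soliton emerges from among them. We obtain the full joint distribution of their sizes and velocities. After rescaling, it depends neither on the shape of the condensate nor on the number of solitons already in the train.**

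Strecker *et al.* [1] produced trains of about four to ten $^7$Li solitons. They noted that the number varied between runs, and left the formation process as an open question. Later experiments connected it with modulational instability [2,3]. In the quantum theory a soliton is a bound cluster of atoms, or Bethe string [7,8], and such clusters have now been observed [9]. Their densities after a quench are known exactly for an infinite, uniform gas [10]. For a finite condensate, the quantum fluctuations of a two-soliton state have been calculated for small atom numbers [11] and by linearization [12]. Critical fluctuations have also been studied at the equilibrium transition on a ring [13]. None of these treatments describes the appearance of an additional soliton in a train. Linearizing the soliton parameters cannot do so, because at threshold there is no soliton about which to expand.

We consider atoms in a waveguide, with axial Hamiltonian

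$$H=-\sum_j\partial_j^2-2c\sum_{i<j}\delta(x_i-x_j)\tag{1}$$

in units $\hbar=2m=1$. Here $c=2|a_s|/\ell_r^2$, where $a_s$ is the scattering length and $\ell_r$ the radial oscillator length. At the quench, all $N$ atoms occupy one orbital $\varphi$, normalized to $\|\varphi\|^2=N$.

Every state has a norm-preserving expansion in bounded Bethe wave functions [14,15]. These are labeled by clusters, with atom numbers $n_\alpha$ summing to $N$ and real momenta per atom $k_\alpha$. The labels are conserved, so their distribution at the quench holds at all later times. We represent each cluster by the point

$$\zeta_\alpha=k_\alpha+icn_\alpha/2 .$$

Mean-field theory depends only on $q=\sqrt c\,\varphi$. Let $U(x,x')$ be the $2\times2$ propagator of

$$v_0'=-i\bar q\,v_1,\qquad v_1'=iwv_1-iq\,v_0,\tag{2}$$

and let $a(w)=U_{00}(\infty,-\infty)$. A zero $\lambda_j$ of $a$ in the upper half-plane is a soliton of $2\,\mathrm{Im}\,\lambda_j/c$ atoms [4]. A soliton is born when a zero crosses the real axis.

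We let $N\to\infty$ with $c=\|q\|^2/N$. The profiles $q$ vanish outside a fixed interval $[0,L]$, have uniformly bounded variation, and converge in $L^1$ to some $q_*\neq0$. The corresponding function $a_*$ has a finite number $J$ of zeros $\lambda_j$ in the upper half-plane, counted with multiplicity. Constants $C$ are independent of $N$.

Our first result applies between steps, where $a_*$ has no real zero. With probability tending to one, $J$ of the points $\zeta_\alpha$ approach the $\lambda_j$, and every other cluster satisfies

$$n_\alpha\le C\ln N.\tag{3}$$

Our main result applies at a step. Suppose that $a_*$ has exactly one real zero and that it is simple. A Galilean boost places it at the origin. Define

$$\ell=|a_*'(0)|,\qquad \gamma=(c\ell)^{1/3},\qquad \varepsilon=\gamma/\ell,$$

and suppose that the nearby zero of $a$ is $i\varepsilon s/2+o(\varepsilon)$, with $s$ real. Again $J$ clusters approach the $\lambda_j$. For the others, the points $\zeta_\alpha/\varepsilon=k_\alpha/\varepsilon+i\gamma^2n_\alpha/2$ converge in distribution to the zeros, in the upper half-plane, of

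$$F(z)=z-\frac{is}{2}+G(z),\qquad G(z)=\int_0^\infty e^{izx}\,dB(x).\tag{4}$$

Here $B$ is a complex Brownian motion with $\langle|dB|^2\rangle=dx$. The convergence includes the ranking by size: $\gamma^2n_{J+1},\gamma^2n_{J+2},\dots$ converge jointly to the ranked values of $2\,\mathrm{Im}\,z$, all of which are finite and positive. In this limiting distribution, the mean number of additional clusters with more than $u/\gamma^2$ atoms is

$$M(u)=\frac12\,\mathrm{erfc}\!\left[\frac{\sqrt u\,(u-s)}{2}\right]+\frac{e^{-u(u-s)^2/4}}{2\sqrt\pi\,u^{3/2}} .\tag{5}$$

Since $\gamma\propto N^{-1/3}$, these clusters contain of order $N^{2/3}$ atoms. For large $s$, the first term is a unit step at $u=s$, which is the mean-field soliton. The second term has no mean-field counterpart.

The two results cover every step of a condensate with a single density maximum, such as a Thomas-Fermi or box profile. Let $q_*\ge0$ be piecewise smooth and single-lobed, and put $\theta(x)=\int_0^xq_*$ and $\Theta=\theta(L)$. Then $J$ is the number of the values $\pi/2,3\pi/2,\dots$ that lie below $\Theta$ [6].

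For real $w\ne0$, equation (2) describes a spin precessing about the field $(2q_*,0,w)$. The direction of this field turns through a total angle less than $\pi$, so the spin cannot be fully reversed, and $a_*(w)\neq0$. At $w=0$ we have $a_*=\cos\Theta$, so the steps occur at $\Theta=(J+\frac12)\pi$. At a step, taking $q=(1+\delta/\Theta)q_*$ and applying first-order perturbation theory gives

$$a(w)\simeq(-1)^{J+1}(\delta+i\ell w),\qquad \ell=\frac12\int_0^\Theta\frac{\sin2\theta}{q_*}\,d\theta .$$

To see that $\ell>0$, decompose $1/q_*$ into its level sets. Levels below $1/\max q_*$ give the whole interval, on which $\sin 2\theta$ integrates to 1. Higher levels give sets $[0,\theta_1]\cup[\theta_2,\Theta]$, on which it integrates to $\sin^2\theta_1+\cos^2\theta_2\ge0$. The zero is therefore simple, and $s=2\delta/\gamma$.

The derivation rests on an operator that records all of the clusters at once. For $y=\mathrm{Im}\,\lambda>0$ and $w=\lambda+ic/2$, define

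$$A(\lambda)=\sum_{m\ge0}(-c)^m\!\!\int\limits_{\xi_1<\eta_1<\dots<\xi_m<\eta_m}\!\! e^{iw\sum_l(\eta_l-\xi_l)}\,\Psi^\dagger(\eta_1)\cdots\Psi^\dagger(\eta_m)\,\Psi(\xi_1)\cdots\Psi(\xi_m),\tag{6}$$

where $\Psi$ is the Bose field. This is the normally ordered perturbation series for $a(w)$. It is known from the quantum inverse scattering method [16,17] that $A$ is diagonal in the Bethe states, and we need the eigenvalue in the form

$$A(\lambda)=\prod_\alpha\frac{\lambda-\zeta_\alpha}{\lambda-\bar\zeta_\alpha}.\tag{7}$$

Equation (7) can be checked directly. Evaluate the output of (6) at $x_1<\dots<x_N$, and set $x_0=-\infty$. Let $\chi_j=1$ if $x_j$ lies strictly inside some interval $(\xi_l,\eta_l)$, and $\chi_j=0$ otherwise, so that $\chi_0=\chi_N=0$. The $j$th smallest argument of the input wave function is then one of the following:

- If $\chi_{j-1}=0$, it can be $x_j$, with weight 1 and $\chi_j=0$.
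- If $\chi_{j-1}=0$, it can instead be a point $\xi\in(x_{j-1},x_j)$, integrated with weight $-ce^{iw(x_j-\xi)}$, with $\chi_j$ free.
- If $\chi_{j-1}=1$, it is $x_{j-1}$, with weight $e^{iw(x_j-x_{j-1})}$ and $\chi_j$ free.

A Bethe function is a sum of waves $\exp(i\sum\kappa_jx_j)$ over permutations of the $\kappa_j$, which we first take real and distinct. With $d_j=-ic/(w-\kappa_j)$, the $\xi$ integral is

$$d_j\left[e^{i\kappa_jx_j}-e^{i\kappa_jx_{j-1}+iw(x_j-x_{j-1})}\right].$$

Call the second exponential "shifted". It is absent for $j=1$, and it is also the exponential produced by the third case above. Terms with no shifted factor reproduce the wave multiplied by $\prod(1+d_j)$. In any other term, let $j$ be the first shifted index. Summing over $\chi_{j-1}$ gives

$$d_{j-1}-(1+d_{j-1})d_j=-d_{j-1}d_j\,[c+i(\kappa_j-\kappa_{j-1})]/c,$$

and the rest of the term is symmetric in $\kappa_{j-1}$ and $\kappa_j$. These terms cancel in pairs, because $\partial_j-\partial_{j-1}+c$ annihilates a Bethe function at $x_j=x_{j-1}$.

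For large $\mathrm{Im}\,w$, this identity continues analytically to the string values $\kappa=k+ic(n+1-2l)/2$, $l=1,\dots,n$, where $\prod(1+d_j)$ telescopes to (7). The string wave functions are bounded, so it then continues to all $y>0$. In each number sector, (6) is dominated by convolutions with integrable kernels and is a bounded operator. Completeness therefore establishes (7) on all states. Thus $A(\lambda)$ is a random analytic function, bounded by 1, whose zeros are the clusters.

We next bound the fluctuations of $A$ about $\tilde a(\lambda)=a(\lambda+ic/2)$. Let $e(f)=\exp(\int f\Psi^\dagger)\,\Omega$, where $\Omega$ is the vacuum. A hat will denote the displacement $\Psi\to\Psi+\varphi$. By normal ordering, $\langle e(g)|\hat A|e(f)\rangle$ is the value at $\rho=\mu=\nu=1$ of

$$e^{\rho\langle g,f\rangle}\;a\big(w;\ \bar q+\mu\sqrt c\,\bar g,\ q+\nu\sqrt c\,f\big),\tag{8}$$

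where the last two arguments replace $\bar q$ and $q$ in (2).

We use the contraction criterion of quantum stochastic calculus [18-20], which reads as follows. Let $K,Q,R$ be $2\times2$ matrices and $0<\rho\le1$, and suppose that

$$2\,\mathrm{Re}\langle u,Ku+Rv\rangle+|Qu+\rho v|^2\le|v|^2\quad\text{for all }u,v\in\mathbb C^2 .$$

Let $U$ be the propagator of $K+\bar g(x)Q+f(x)R$ across an interval. Then $e^{\rho\langle g,f\rangle}U$ is the matrix element, between $e(g)$ and $e(f)$, of an operator of norm at most 1.

The criterion extends to piecewise constant $K(x)$ by taking products, and then to the generator $K(x)$ of (2) by $L^1$ approximation. It suffices to take $f$ and $g$ of compact support. In our case $Q=-i\mu\sqrt c\,|0\rangle\langle1|$, $R=-i\nu\sqrt c\,|1\rangle\langle0|$, and $2\,\mathrm{Re}\langle u,Ku\rangle=-(2y+c)|u_1|^2$. Maximizing over $v$ shows that, for $\rho<1$, expression (8) defines a contraction whenever

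$$c\left[|\mu|^2+\frac{(|\mu|+|\nu|)^2}{1-\rho^2}\right]\le2y+c.\tag{9}$$

Let $\mathcal N$ be the number operator and write $\|\psi\|_r=\|r^{\mathcal N}\psi\|$. Fix an integer $P\ge1$ and weights $1\le r'<r\le2$ with $\rho=r'/r=2^{-1/(2P)}$, so that $1-\rho^2\ge1/(2P)$. Choose $\mu=tr'$ and $\nu=t/r$, with $t$ complex. Condition (9) then holds for

$$|t|\le t_0=\sqrt{y/(11Pc)} .$$

The resulting contraction is analytic in $t$. It equals $r'^{\mathcal N}\hat A\,r^{-\mathcal N}$ at $t=1$ and $\tilde a\rho^{\mathcal N}$ at $t=0$. By Cauchy's inequality, its $j$th Taylor coefficient has norm at most $t_0^{-j}$. For $t_0\ge2$ it follows that

$$\|(\hat A-\tilde a)\psi\|_{r'}\le\frac{2}{t_0}\|\psi\|_r,\qquad \|(\hat A-\tilde a-Y)\psi\|_{r'}\le\frac{2}{t_0^2}\|\psi\|_r .\tag{10}$$

Here $Y=\int(\alpha\Psi^\dagger+\beta\Psi)\,dx$ is the part of $\hat A$ linear in the field, with

$$\alpha(x)=-i\sqrt c\,U_{00}(\infty,x)\,U_{10}(x,-\infty),\qquad \beta(x)=-i\sqrt c\,U_{01}(\infty,x)\,U_{00}(x,-\infty).\tag{11}$$

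The choice $\mu=t/r$, $\nu=tr'$ gives the same bounds for the adjoints. A product of $P$ such factors can therefore be estimated by lowering the weight from $2$ to $\sqrt2$ in $P$ steps.

To work at fixed atom number we use a phase average, in the manner of ref. [21]. For a bounded operator $Z$ that conserves atom number, the expectation in our initial state is the coefficient of $e^{iN\vartheta}$ in $\langle e(e^{-i\vartheta}\varphi)|Z|e(\varphi)\rangle$, multiplied by $N!/N^N$. Displacing by $\varphi$ gives

$$\langle Z\rangle=\int_{-\pi}^{\pi}\omega(\vartheta)\,\langle e(h)|\hat Z|\Omega\rangle\,d\vartheta,\qquad h=(e^{-i\vartheta}-1)\varphi,\tag{12}$$

where $\omega=N!\exp(Ne^{i\vartheta}-iN\vartheta)/(2\pi N^N)$ has unit integral. We have $\|h\|^2=2N(1-\cos\vartheta)$, and

$$|\omega|\le C\sqrt N\,e^{-\|h\|^2/2},\qquad |\langle e(h)|\psi\rangle|\le e^{\|h\|^2/4}\|\psi\|_{\sqrt2}.$$

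Hence $|\langle Z\rangle|\le C\|\hat Z\Omega\|_{\sqrt2}$. Applying (10) with $P=2p$ gives

$$\big\langle|A(\lambda)-\tilde a(\lambda)|^{2p}\big\rangle\le\left(\frac{Cpc}{\mathrm{Im}\,\lambda}\right)^{p},\qquad p=1,2,\dots\tag{13}$$

If $t_0<2$, this follows instead from $|A-\tilde a|\le2$. The constant in (13) is universal, and the bound holds at every $N$.

Equation (13) restricts where clusters can occur. Cover the upper half-plane by discs whose radius is one quarter of the height $y$ of their centers, with a bounded number per square of side $y$. Since $|A-\tilde a|^{2p}$ is subharmonic, its maximum on a disc is at most four times its average on the concentric disc of twice the radius. The maximum therefore also obeys (13), and for any $b>0$,

$$\mathrm{Prob}\big(\text{a given disc contains a cluster at a point where }|\tilde a|\ge b\big)\le\left(\frac{Cpc}{yb^2}\right)^p.\tag{14}$$

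Very fast clusters must be excluded separately. Integrating the second equation in (2) by parts gives $|v_1|\le C/|w|$ on $[0,L]$. It follows that $a\to1$ at infinity in the closed upper half-plane. It also follows that $1-|a(w)|^2=2\,\mathrm{Im}\,w\int|v_1|^2\le C/|w|^2$ for $1\le\mathrm{Im}\,w\le2$.

In the coherent state of amplitude $\varphi$, the mean of $A$ is $\tilde a$, and the probability of exactly $N$ atoms is at least $1/(3\sqrt N)$. Hence, for real $k$,

$$\langle1-|A(k+i)|^2\rangle\le3\sqrt N\,\big(1-|\tilde a(k+i)|^2\big)\le C\sqrt N/k^2 .$$

Every cluster has $c/2\le\mathrm{Im}\,\zeta_\alpha\le\|q\|^2/2$. By (7), it makes $1-|A(k+i)|^2\ge c/C$ whenever $|k-k_\alpha|\le1$. Integrating over $|k|>N^2$ shows that a cluster with $|k_\alpha|>2N^2$ occurs with probability $O(N^{-1/2})$.

The first result now follows. The propagator of (2) is a contraction for $\mathrm{Im}\,w\ge0$, so $|a-a_*|\le\|q-q_*\|_1$ there. Together with (13), this shows that $A\to a_*$ in probability, uniformly on compact subsets of the open half-plane. By Hurwitz's theorem, a small fixed neighborhood of each $\lambda_j$ contains as many clusters as the multiplicity of that zero.

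If $a_*$ has no real zero, then $|\tilde a|$ exceeds a fixed $b>0$ outside these neighborhoods. Take $p=\lceil4\ln N\rceil$. For $y\ge C'c\ln N$, with $C'$ large, the right side of (14) is at most $N^{-4}$. Only $O(N^3)$ discs are needed to cover the accessible region, which proves (3).

At a step, put $\lambda=\varepsilon z$ and note that $c/\varepsilon=\gamma^2$. The function $\tilde a(\varepsilon z)/\gamma$ converges locally uniformly to $z-is/2$, multiplied by the phase $a_*'(0)/\ell$. For fixed $z$ and $P$, we have $1/t_0=O(\gamma)$. Consider a product of $P$ factors, each of the form $(A-\tilde a)/\gamma$ or its adjoint. By (10) and (12), replacing every $\hat A-\tilde a$ by $Y$ changes its expectation by $O(\gamma)$.

The linear fields are explicit. On $[0,L]$, both $|\alpha|$ and $|\beta|$ are at most $\sqrt c$. Outside this interval,

$$\alpha=-i\sqrt c\,U_{10}(L,0)\,e^{iw(x-L)},\quad\beta=0\qquad(x>L),$$

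$$\beta=-i\sqrt c\,U_{01}(L,0)\,e^{iw|x|},\quad\alpha=0\qquad(x<0).$$

In the limit, $U(L,0)$ is unitary with $U_{00}=a_*(0)=0$, so its off-diagonal entries have unit modulus. This is why the details of the profile drop out.

For $Y$ and $Y'$ evaluated at $\varepsilon z$ and $\varepsilon z'$, the vacuum correlations are therefore

$$\frac{\langle Y'^\dagger Y\rangle_\Omega}{\gamma^2}\to\frac{i}{z-\bar z'},\qquad \frac{\langle YY'^\dagger\rangle_\Omega}{\gamma^2}\to\frac{i}{z-\bar z'},\qquad \frac{\langle Y'Y\rangle_\Omega}{\gamma^2}\to0,$$

since the interval $[0,L]$ contributes only $O(c)=o(\gamma^2)$. These are the correlations of $G$.

The vector $e(h)$ in (12) shifts each linear field by a number. Because $h$ vanishes outside $[0,L]$, the shift is at most $\sqrt{cL}\,\|h\|=o(\gamma)\|h\|$. All moments of $\|h\|$ with weight $|\omega|$ are bounded, so the shifts do not contribute in the limit. By Wick's theorem, all joint moments of $(A-\tilde a)/\gamma$ converge to those of $G$, and a Gaussian distribution is determined by its moments.

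Equation (13) with $p=1$ and Montel's theorem give tightness. The distribution of $G$ is unchanged by a constant phase, so $A(\varepsilon z)/\gamma$ converges in distribution, as an analytic function, to $F(z)$ times a phase. By Hurwitz's theorem its zeros converge on compact sets.

To obtain the ranking, we must show that no cluster of comparable or larger size escapes to large $|z|$. Outside the neighborhoods of the $\lambda_j$, and for $|z|\ge R_0$ with $R_0$ large, we have $|\tilde a(\lambda)|\ge b\min(1,|\lambda|)$ for a fixed $b>0$. Fix $y_0>0$ and sum (14), with $p=4$, over the discs that meet $\mathrm{Im}\,z\ge y_0$, $|z|\ge R_0$. Discs centered at $|\lambda|\ge1$ contribute

$$O(N^2/\varepsilon)\,(c/\varepsilon)^4=O(N^{-1/3}).$$

The others contribute at most

$$C\int_{\mathrm{Im}\,z>y_0/2,\ |z|>R_0/2}\frac{d^2z}{(\mathrm{Im}\,z)^6\,|z|^8}=O(R_0^{-6}).$$

The same estimate applies to $F$, which therefore has finitely many zeros above any positive height.

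On the other hand, $F$ has infinitely many zeros in all. As $\sigma\to0$, the function $\sqrt\sigma F(\sigma z)$ tends in distribution to $G$. Up to a conformal map and a nonvanishing factor, $G$ is the power series with independent standard complex Gaussian coefficients, which almost surely has infinitely many zeros [22]. Hurwitz's theorem transfers this property to $F$. Letting $R_0\to\infty$ and then $y_0\to0$ proves the convergence of the ranked sizes.

It remains to derive (5). The mean density of zeros is $\nabla^2\langle\ln|F|^2\rangle/4\pi$ [23]. Since $G(z)$ has variance $1/(2\,\mathrm{Im}\,z)$,

$$\langle\ln|F|^2\rangle=\ln|z-is/2|^2+E_1\big(2\,\mathrm{Im}\,z\,|z-is/2|^2\big),$$

where $E_1$ is the exponential integral. Integrating the density over $\mathrm{Im}\,z>u/2$ by Green's theorem gives, with $d=(u-s)/2\neq0$,

$$M(u)=\mathbf 1_{d<0}+\frac1{2\pi}\int_{-\infty}^\infty e^{-u(x^2+d^2)}\left[\frac1u+\frac{d}{x^2+d^2}\right]dx .$$

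The two integrals evaluate to (5), which extends to $d=0$ by continuity.

The exponents $1/3$ and $2/3$ are those of the birth of the giant component in a random graph [24]. There is a closer parallel in chaotic scattering, where a broad resonance separates from a background of narrow ones in a window of width $N^{-1/3}$ [25,26]. The density $-dM/du$ coincides with the density of resonance widths that Fyodorov, Khoruzhenko and Poplavskyi obtained for a random matrix model [26], when their coupling parameter is set to $s/2$. Zeros of Gaussian functions are also known to describe related matrix models [27]. In the present problem both the Hamiltonian and the initial state are fixed, and the randomness is entirely quantum mechanical.

The effect is sizable for realistic parameters. For a box profile, $\Theta^2=cNL$ and $\gamma=(\Theta/2N)^{1/3}$. The values $a_s=-3\,a_0$ and $\ell_r=1.5$ µm of ref. [1] give $c\approx140$ m$^{-1}$, so a condensate of 1000 atoms reaches its first step at $L\approx17.5$ µm. Mean-field theory then predicts no soliton. To leading order, equation (5) instead predicts an average of 0.46 clusters with more than $\gamma^{-2}\approx120$ atoms. One unit of $s$ corresponds to a 6% change in $a_s$.

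These results are asymptotic in $N$ at a fixed number of solitons. They assume a pure condensate, a sudden quench, and strictly 1D motion with no axial trap. They do not apply quantitatively to the trains of ref. [1], which were formed by a slow ramp and lay close to three-dimensional collapse. Finite ramps and trains whose length grows with $N$ remain to be treated. Equation (5) could be tested by recording cluster sizes over many shots while the scattering length is scanned through a step.

**References**

1. Strecker, K. E., Partridge, G. B., Truscott, A. G. & Hulet, R. G. Formation and propagation of matter-wave soliton trains. *Nature* **417**, 150 (2002).
2. Nguyen, J. H. V., Luo, D. & Hulet, R. G. Formation of matter-wave soliton trains by modulational instability. *Science* **356**, 422 (2017).
3. Everitt, P. J. *et al.* Observation of a modulational instability in Bose-Einstein condensates. *Phys. Rev. A* **96**, 041601 (2017).
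4. Zakharov, V. E. & Shabat, A. B. Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media. *Sov. Phys. JETP* **34**, 62 (1972).
5. Satsuma, J. & Yajima, N. Initial value problems of one-dimensional self-modulation of nonlinear waves in dispersive media. *Prog. Theor. Phys. Suppl.* **55**, 284 (1974).
6. Klaus, M. & Shaw, J. K. On the eigenvalues of Zakharov-Shabat systems. *SIAM J. Math. Anal.* **34**, 759 (2003).
7. McGuire, J. B. Study of exactly soluble one-dimensional N-body problems. *J. Math. Phys.* **5**, 622 (1964).
8. Lai, Y. & Haus, H. A. Quantum theory of solitons in optical fibers. II. Exact solution. *Phys. Rev. A* **40**, 854 (1989).
9. Horvath, M. *et al.* Observing Bethe strings in an attractive Bose gas far from equilibrium. arXiv:2505.10550 (2025).
10. Piroli, L., Calabrese, P. & Essler, F. H. L. Multiparticle bound-state formation following a quantum quench to the one-dimensional Bose gas with attractive interactions. *Phys. Rev. Lett.* **116**, 070408 (2016).
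11. Yurovsky, V. A., Malomed, B. A., Hulet, R. G. & Olshanii, M. Dissociation of one-dimensional matter-wave breathers due to quantum many-body effects. *Phys. Rev. Lett.* **119**, 220401 (2017).
12. Marchukov, O. V. *et al.* Quantum fluctuations of the center of mass and relative parameters of nonlinear Schrödinger breathers. *Phys. Rev. Lett.* **125**, 050405 (2020).
13. Kanamoto, R., Saito, H. & Ueda, M. Critical fluctuations in a soliton formation of attractive Bose-Einstein condensates. *Phys. Rev. A* **73**, 033611 (2006).
14. Heckman, G. J. & Opdam, E. M. Yang's system of particles and Hecke algebras. *Ann. Math.* **145**, 139 (1997).
15. Prolhac, S. & Spohn, H. The propagator of the attractive delta-Bose gas in one dimension. *J. Math. Phys.* **52**, 122106 (2011).
16. Sklyanin, E. K. Method of the inverse scattering problem and the nonlinear quantum Schrödinger equation. *Sov. Phys. Dokl.* **24**, 107 (1979).
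17. Thacker, H. B. & Wilkinson, D. Inverse scattering transform as an operator method in quantum field theory. *Phys. Rev. D* **19**, 3660 (1979).
18. Hudson, R. L. & Parthasarathy, K. R. Quantum Ito's formula and stochastic evolutions. *Commun. Math. Phys.* **93**, 301 (1984).
19. Fagnola, F. Characterization of isometric and unitary weakly differentiable cocycles in Fock space. In *Quantum Probability and Related Topics VIII*, 143 (World Scientific, 1993).
20. Lindsay, J. M. & Wills, S. J. Existence, positivity and contractivity for quantum stochastic flows with infinite dimensional noise. *Probab. Theory Relat. Fields* **116**, 505 (2000).
21. Rodnianski, I. & Schlein, B. Quantum fluctuations and rate of convergence towards mean field dynamics. *Commun. Math. Phys.* **291**, 31 (2009).
22. Peres, Y. & Virág, B. Zeros of the i.i.d. Gaussian power series: a conformally invariant determinantal process. *Acta Math.* **194**, 1 (2005).
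23. Edelman, A. & Kostlan, E. How many zeros of a random polynomial are real? *Bull. Am. Math. Soc.* **32**, 1 (1995).
24. Aldous, D. Brownian excursions, critical random graphs and the multiplicative coalescent. *Ann. Probab.* **25**, 812 (1997).
25. Dubach, G. & Erdős, L. Dynamics of a rank-one perturbation of a Hermitian matrix. arXiv:2108.13694 (2021).
26. Fyodorov, Y. V., Khoruzhenko, B. A. & Poplavskyi, M. Extreme eigenvalues and the emerging outlier in rank-one non-Hermitian deformations of the Gaussian unitary ensemble. *Entropy* **25**, 74 (2023).
27. Forrester, P. J. & Ipsen, J. R. A generalisation of the relation between zeros of the complex Kac polynomial and eigenvalues of truncated unitary matrices. *Probab. Theory Relat. Fields* **175**, 833 (2019).
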